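# The prime number race and zeros of $L$-functions off and on the critical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which outcomes of a prime number race can be imposed by hypothetical non-real zeros of Dirichlet $L$-functions off the critical line. A set of orderings can be imposed if and only if it is connected under adjacent transpositions and lies in no half-space. The zeros can be chosen simple, with linearly independent ordinates, and with $O(\log T)$ of them up to height $T$. With slightly more zeros, the orderings can be given arbitrary densities. We also prove, under the Generalized Riemann Hypothesis, that all orderings occur if no linear relation links zeros of different $L$-functions, whatever relations hold among the zeros of each one.

## 1. Introduction

Let $\pi_{q,a}(x)$ count the primes $p\le x$ in the class $a \bmod q$, and regard the reduced classes as players with scores $\pi_{q,a}(x)$. The Shanks–Rényi problem asks whether each ordering of the players occurs for arbitrarily large $x$. Rubinstein and Sarnak [RS] showed that it does, assuming the Generalized Riemann Hypothesis (GRH) and the linear independence over $\mathbb Q$ of the non-negative ordinates of the zeros.

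Ford and Konyagin explained why a hypothesis on the zeros is needed. They constructed *barriers*, which are sets of zeros off the critical line whose existence would stop certain orderings from occurring. In [FK1] they did this for any three players. For many triples they also found infinite barriers with independent ordinates. In [FK2] they found barriers that leave few orderings, and barriers that keep player 1 from leading or trailing. They also showed that some outcomes have no finite barrier. With Lamzouri [FKL] they made one ordering of a two-player race have density zero. Each construction was designed for one particular outcome.

Here we find all possible outcomes. A set of orderings can be imposed if and only if it is *connected* and *balanced*, in the sense defined below (Theorem 3.1). The densities of its members can be prescribed freely (Theorem 4.1). The two conditions come from continuity and from Landau's oscillation theorem. In a race among squares, or among non-squares, the primes themselves obey both conditions when there are no real zeros. For such races, every assertion of the form "one of these orderings occurs for arbitrarily large $x$" is therefore either a theorem or has a barrier (Corollary 3.4).

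Our barriers have independent ordinates, so off the line independence gives no protection. On the line, much less than independence is enough. Martin and Ng [MN] obtained all orderings under GRH when each $L$-function has sufficiently many ordinates that take part in no relation. In section 5 every ordinate may take part in relations, provided that the relations do not link different $L$-functions. Neither hypothesis contains the other. Unlike [MN] and [De], we do not prove that logarithmic densities exist. The Shanks–Rényi problem itself remains open, even under GRH.

We fix $q\ge3$ and use the following notation.

- $F_q^*$ is the group of reduced classes, and $C_q$ is the set of non-principal characters modulo $q$.
- A *vector* is a real function $v$ on $F_q^*$, and $|v|=\max_a|v(a)|$.
- $H$ is the space of vectors with sum zero.
- $D\subseteq F_q^*$ is a set of $r\ge2$ players.

Implied constants depend only on $q$, except in bounds for the number of elements of a system.

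An *ordering* is a listing $\omega=(a_1,\dots,a_r)$ of $D$. It *holds* for the vectors in the wedge
$$W_\omega=\{v: v(a_1)\ge\dots\ge v(a_r)\}.$$
A set $\mathcal O$ of orderings is **connected** if any two members can be joined within $\mathcal O$ by successive exchanges of neighboring players. It is **balanced** if no vector $\ell\ne0$ satisfies $\ell\cdot v\ge0$ on all the wedges $W_\omega$ with $\omega\in\mathcal O$. Any $\ell$ that is non-negative on a wedge lies in $H$ and vanishes outside $D$. A set containing an ordering and its reverse is balanced. The orderings that hold for one given vector form a connected set.

A *system* $\mathcal B$ consists of multisets $B(\chi)$, $\chi\in C_q$, not all empty, of complex numbers with positive imaginary part. As in [FK2], we require
$$\beta:=\inf\Re\rho>\tfrac12,\qquad \sup\Re\rho\le1,\qquad \sum_{\rho\in\mathcal B}\frac1{|\rho|}<\infty. \tag{1.1}$$
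We exclude real elements, which can give a player a permanent advantage. For $x\ge2$ put
$$f(\rho)=\frac{x^\rho}{\rho\log x}+\frac1\rho\int_2^x\frac{t^{\rho-1}}{\log^2t}\,dt=\frac{x^\rho}{\rho\log x}\Big(1+O\Big(\frac1{\log x}\Big)\Big), \tag{1.2}$$
$$E(x)=-2\Re\sum_{\chi\in C_q}\overline\chi\sum_{\rho\in B(\chi)}f(\rho)\ \in H .$$
A vector-valued function $F$ is *similar* to $E$ if $|F(x)-E(x)|=o(x^\beta/\log x)$. Let $\Pi(x)$ be the vector with entries $\phi(q)\pi_{q,a}(x)-\pi(x)$.

**Lemma 1.1** ([FK2, §1]). *Suppose that each $L(s,\chi)$, $\chi\in C_q$, vanishes on $B(\chi)$ with the listed multiplicities, and that its other zeros with $\Im s\ge0$ have real part less than $\beta$. Then $\Pi$ is similar to $E$.*

We say that $\mathcal B$ **forces** $\mathcal O$ if, for every $F$ similar to $E$, the orderings that hold for $F(x)$ at arbitrarily large $x$ are exactly those in $\mathcal O$. A *barrier* for a statement is a system that makes the statement false for every such $F$.

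Fix $\frac12<\sigma_1<\sigma_2<1$ and $\tau\ge1$. A system is *admissible* if it lies in the region $\sigma_1\le\Re\rho\le\sigma_2$, $\Im\rho>\tau$, and its imaginary parts, listed with multiplicity over all $\chi$, are linearly independent over $\mathbb Q$. In particular, its zeros are simple. Let $N_{\mathcal B}(T)$ count the elements with $\Im\rho\le T$.

## 2. Paths and trigonometric sums

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. The first lemma lets us replace one frequency by another without changing the distribution of a function.

**Lemma 2.1.** *There is a continuous function $Y_\alpha(\theta)$ from $[0,1]\times\mathbb T^2$ to $[0,1]$ such that each $Y_\alpha$ is uniformly distributed, and*
$$Y_1(\theta_0,\theta_1)=Y_0(\theta_1,\theta_2)\qquad\text{for all }\theta_0,\theta_1,\theta_2. \tag{2.1}$$

*Proof.* Let $g_\alpha(\theta)=(1-\alpha)\cos\theta_1+\alpha\cos\theta_2$, and let $\Phi_\alpha$ be its distribution function. The level sets of $g_\alpha$ have measure zero, so $\Phi_\alpha(t)$ is jointly continuous by dominated convergence. Take $Y_\alpha=\Phi_\alpha\circ g_\alpha$. ∎

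The next lemma is a variant of the basic lemma of convex integration [Gr].

**Lemma 2.2.** *Let $\mathcal O$ be connected and balanced. Let $K$ be the open cone of vectors that lie in no $W_\omega$ with $\omega\notin\mathcal O$. There is a continuous path $p_0:[0,1]\to K\cap H$ with $\int_0^1p_0=0$ that meets the interior of $W_\omega$ for every $\omega\in\mathcal O$.*

*Proof.* Since $\mathcal O$ is balanced, the convex cone generated by the sets $H\cap\operatorname{int}W_\omega$, $\omega\in\mathcal O$, lies in no half-space of $H$. Hence it equals $H$. Choose finitely many points in these sets, at least one in each, whose non-negative combinations give all of $H$.

Two neighboring wedges can be joined through a vector with exactly one tie in $D$, and such a vector lies in no other wedge. Since $\mathcal O$ is connected, some path $c$ in $K\cap H$ passes through all the chosen points.

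The integrals $\int_0^1 gc$, with $g$ positive and continuous, form a convex cone whose closure contains every $c(y)$. This cone is dense in $H$ and convex, so it equals $H$. Choose $g$ with $\int gc=0$ and put $p_0=gc$. ∎

We now show that sums over zeros can follow any such path. As in [FKL], the real parts increase, so each zero dominates for a limited time, and a small shift of its ordinate sets its phase during that time. The new difficulty is to keep control at every $x$, including while one group of zeros takes over from another.

**Theorem 2.3.** *Let $\varepsilon>0$, and let $\xi(T)\to\infty$. Let $p:[0,\infty)\times[0,1]\to H$ be continuous, with $\int_0^1p(z,y)\,dy=0$ for all $z$. Then there are an admissible system with $N_{\mathcal B}(T)=O(\xi(T)\log T)$, and functions $A(u)>0$, $z(u)\to\infty$ and $y(u)\in[0,1]$, with the following properties.*

1. *If $F$ is similar to $E$, then for all large $u$,*
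$$\Big|\frac{F(e^u)}{A(u)}-p\big(z(u),y(u)\big)\Big|<\varepsilon .$$
2. *There are arbitrarily remote intervals on which $z(u)$ is constant and $y(u)$ takes every value in $[0,1]$.*
3. *For each interval $I\subseteq[0,1]$, the set of $x$ with $y(\log x)\in I$ has natural density $|I|$.*

*If $p$ does not depend on $z$, then 1 and 2 can be achieved with $N_{\mathcal B}(T)=O(\log T)$.*

*Proof.* **Approximation.** Put $h(z,\alpha,\theta)=p(z,Y_\alpha(\theta))$. This function has mean zero in $\theta$. Let $\mathcal N_m$ be the set of nonzero $\nu\in\mathbb Z^2$ with $|\nu_1|,|\nu_2|\le m$ whose last nonzero coordinate is positive.

By uniform continuity and Fejér's theorem, there is a non-decreasing function $M(Z)$ such that the following hold for every integer $m\ge M(Z)$ and all $z,z'\le Z+1$.

(a) If $|z-z'|\le1/m$ and $|\alpha-\alpha'|\le1/m$, then $|h(z,\alpha,\theta)-h(z',\alpha',\theta)|\le\varepsilon/4$.

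(b) For each $\alpha$, the function $h(z,\alpha,\cdot)$ is uniformly within $\varepsilon/4$ of a polynomial
$$-2\Re\sum_{\nu\in\mathcal N_m}\sum_{\chi\in C_q}c(\nu,\chi)\,\overline\chi\,e^{i\nu\cdot\theta}\qquad\text{with}\quad\sum|c(\nu,\chi)|\le m .$$

In (b) we used that the non-principal characters span $H\otimes\mathbb C$.

Choose integers $m_k\to\infty$ with
$$m_1\ge\max(3,M(0)),\qquad m_k\le m_{k+1}\le m_k+1,\qquad m_k\le m_1+\log k .$$
Later we will also require that $m_1$ be large in terms of $q$ and $\varepsilon$, and that $m_k$ grow slowly in terms of $\xi$.

Put $z_1=0$. Let $z_{k+1}=z_k+1/m_k$ if $m_{k+1}\ge M(z_k+1/m_k)$, and $z_{k+1}=z_k$ otherwise. Then $m_k\ge M(z_k)$ for all $k$, and $z_k\to\infty$ because $\sum1/m_k$ diverges. If $p$ does not depend on $z$, we instead take $M$ and $m_k$ constant.

The construction has *stages* $k=1,2,\dots$. Stage $k$ consists of $m_k$ *steps*, to which we assign the values $\alpha=0,1/m_k,\dots,1-1/m_k$ in turn. Number all the steps consecutively by $j\ge1$. If step $j$ is in stage $k$, write $\mu_j=m_k$, and write $\alpha_j$ for its value of $\alpha$.

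**Amplitudes.** Put $\beta_1=(\sigma_1+\sigma_2)/2$ and $Q_1=\tau$, and define
$$U_j=(1+\mu_j^{-2})U_{j-1},\qquad \beta_{j+1}=\beta_j+\frac{\mu_j^3}{U_j},\qquad Q_{j+1}=Q_je^{\mu_j^3}.$$
Since $\mu_j\le m_1+\log j$, we have $U_j\ge U_0e^{\sqrt j}$ for large $j$. Thus $\sum\mu_j^3/U_j$ converges, and we can choose $U_0\ge10$ so large that $\beta_j\le\sigma_2$ for all $j$.

Let $A_j(u)=e^{\beta_ju}/Q_j$. Then
$$\frac{A_{l+1}(u)}{A_l(u)}=\exp\Big(\mu_l^3\Big(\frac u{U_l}-1\Big)\Big).$$
Suppose that $U_{j-1}\le u<U_j$. Then $A_j(u)$ is the largest of the numbers $A_l(u)$. Moreover,
$$A_{l+1}\le e^{-\mu_l/2}A_l\quad(l\ge j+1),\qquad A_l\le e^{-\mu_l/2}A_{l+1}\quad(l\le j-2).$$
Summing geometric series gives
$$\sum_{|l-j|\ge2}\mu_lA_l(u)\ll\frac{A_j(u)}{\mu_j}. \tag{2.2}$$

**Zeros.** Let $t_k=\tau\exp(m_1^4+\dots+m_k^4)$ for $k\ge0$. Consider a step $j$ in stage $k$. For $\nu\in\mathcal N_{m_k}$ put $\lambda=\nu_1t_k+\nu_2t_{k+1}$. Then
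$$t_{k-1}\le Q_j\le e^{-m_k^3}t_k,\qquad t_k\le\lambda\le2m_kt_{k+1}. \tag{2.3}$$

Take the coefficients $c=c(\nu,\chi)$ given by (b) for $h(z_k,\alpha_j,\cdot)$, with $0\le\arg c<2\pi$. For each pair $(\nu,\chi)$, place in $B(\chi)$ exactly $\lfloor|c|\lambda/Q_j\rfloor$ numbers of the form
$$\rho=\beta_j+i\Big(\lambda+\frac{\vartheta}{U_j}\Big),\qquad\Big|\vartheta-\arg c-\frac\pi2\Big|\le\mu_j^{-2}. \tag{2.4}$$
Choose the values of $\vartheta$ one at a time, each avoiding a countable set, so that all the imaginary parts are linearly independent. Add one more independent element, with real part $\sigma_1$ and imaginary part greater than $\tau$. Then $\beta=\sigma_1$.

The elements of step $j$ have $\sum1/|\rho|\le\mu_j/Q_j$. So (1.1) holds, and the system is admissible. By (2.3), stage $k$ has at most
$$2m_k^3\,t_{k+1}/t_{k-1}\le\exp(3m_{k+1}^4)$$
elements, all of height at least $e^k$. Therefore
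$$N_{\mathcal B}(T)\le1+\exp\big(3m_{\lfloor\log T\rfloor+1}^4\big)\log T .$$
This is $O(\xi(T)\log T)$ if $m_k$ grows slowly enough, and $O(\log T)$ if $m_k$ is constant.

**The sum.** For a step $j$ in stage $k$, put
$$h_j(u)=h\big(z_k,\alpha_j,(t_ku,t_{k+1}u)\big).$$
Let $S_j(u)$ be its approximation from (b). Then for all $u$,
$$|S_j(u)-h_j(u)|\le\varepsilon/4,\qquad|h_{j+1}(u)-h_j(u)|\le\varepsilon/4. \tag{2.5}$$
Within a stage, the second inequality is (a). At the end of stage $k$ it follows from (a) and (2.1), because
$$h\big(z_{k+1},0,(t_{k+1}u,t_{k+2}u)\big)=h\big(z_{k+1},1,(t_ku,t_{k+1}u)\big).$$

Let $E_l$ be the contribution of step $l$ to $E$. By (1.2),
$$|E_l(e^u)|\ll\mu_lA_l(u)/u\qquad(u\ge1). \tag{2.6}$$
Now let $j$ be large, $U_{j-1}\le u<U_j$, and $|l-j|\le1$. Then $u/U_l=1+O(\mu_j^{-2})$, and both $u$ and $\lambda$ exceed $\mu_j^2$. So an element (2.4) of step $l$ satisfies, at $x=e^u$,
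$$f(\rho)=\frac{e^{\beta_lu}}{u\lambda}\,e^{i\arg c}\,e^{i\lambda u}\big(1+O(\mu_j^{-2})\big).$$
Also, (2.3) gives
$$\frac{Q_l}\lambda\Big\lfloor\frac{|c|\lambda}{Q_l}\Big\rfloor=|c|+O\big(e^{-\mu_l^3}\big).$$
There are $O(\mu_l^2)$ pairs $(\nu,\chi)$, and $\sum|c|\le\mu_l$. Hence
$$E_l(e^u)=\frac{A_l(u)}u\Big(S_l(u)+O\Big(\frac1{\mu_j}\Big)\Big). \tag{2.7}$$

For $U_{j-1}\le u<U_j$, with step $j\ge2$ in stage $k$, define
$$A(u)=\frac{A_{j-1}(u)+A_j(u)+A_{j+1}(u)}u,\qquad z(u)=z_k,\qquad y(u)=Y_{\alpha_j}(t_ku,t_{k+1}u).$$
Thus $h_j(u)=p(z(u),y(u))$. Since $A(u)\ge A_1(u)/u$ and $\beta_1>\sigma_1$, both the extra element and the difference $F-E$ contribute $o(A(u))$. Combining (2.2) with (2.5)–(2.7), we get
$$\Big|\frac{F(e^u)}{A(u)}-h_j(u)\Big|\le\frac\varepsilon2+O\Big(\frac1{m_1}\Big)+o(1).$$
For $m_1$ large, this proves property 1.

**The distribution of $y$.** The lengths $U_j-U_{j-1}$ tend to infinity. In the first step of stage $k$, the function $y(u)$ has period $2\pi/t_k$ and takes every value in $[0,1]$. This proves property 2.

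For property 3, let $g$ be continuous on $[0,1]$. The functions $g\circ Y_\alpha$ can be approximated, uniformly in $\alpha$, by trigonometric polynomials of a fixed degree with bounded coefficients and constant term $\int_0^1g$. Once $m_k$ exceeds that degree, every nonzero frequency $\nu_1t_k+\nu_2t_{k+1}$ has modulus at least $t_k$, which tends to infinity. A remote interval of length at most 1 meets at most two steps. So, uniformly for $0\le\eta\le1$,
$$\int_w^{w+\eta}g(y(u))\,du\to\eta\int_0^1g\qquad(w\to\infty).$$
Partial integration with the weight $e^u$ shows that $g(y(\log x))$ has mean value $\int_0^1g$. Approximating the indicator function of $I$ from above and below completes the proof. ∎

## 3. The possible sets of orderings

**Theorem 3.1.** *Let $q\ge3$, $D\subseteq F_q^*$ and $|D|\ge2$. For a set $\mathcal O$ of orderings of $D$, the following are equivalent.*

(a) *Some system forces $\mathcal O$.*

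(b) *$\mathcal O$ is connected and balanced.*

(c) *Some admissible system with $N_{\mathcal B}(T)=O(\log T)$ forces $\mathcal O$.*

For three players, the six orderings form a hexagon. The sets in question are then the arcs with at least four vertices.

**Corollary 3.2.** *Each of the following outcomes for large $x$ is imposed by an admissible system with $N_{\mathcal B}(T)=O(\log T)$.*

1. *If $r\ge3$: one prescribed ordering never occurs, and all the others do.*
2. *If $r\ge3$: a prescribed player is never first. The same holds with "last".*
3. *If $r\ge4$: a prescribed player is never first and never last.*
4. *Only two prescribed players ever lead.*

Part 3 gives a single barrier against player 1 leading or trailing whenever $\phi(q)\ge4$. This includes the moduli $5,8,10,12,24$ excluded from [FK2, Theorem 3.11]. For $q=8,12,24$ there is no finite barrier against player 1 trailing [FK2, Corollary 3.2], so infinite systems are unavoidable in Theorem 3.1. We also see that Corollary 3.2 and Theorem 3.4 of [FK2] fail without their hypothesis that a largest real part is attained.

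The next statement concerns the primes themselves. For $r=2$ it is due to Kátai [Kat], and the same method proves the general case.

**Theorem 3.3.** *Suppose that no $L(s,\chi)$, $\chi\in C_q$, vanishes on $(0,1)$. Suppose that $D$ consists only of squares or only of non-squares. Then the orderings of the functions $\pi_{q,a}(x)$, $a\in D$, that occur for arbitrarily large $x$ form a connected and balanced set.*

**Corollary 3.4.** *Under the hypotheses of Theorem 3.3, let $\mathcal A$ be any set of orderings. Consider the statement that some member of $\mathcal A$ occurs for arbitrarily large $x$. If the complement of $\mathcal A$ contains a connected balanced set, this statement has an admissible barrier. Otherwise it is true for the primes.*

The hypothesis on real zeros has been verified for $q\le400000$ [Pl].

We use Landau's theorem [MV, Lemma 15.1]: if $g(x)\ge0$ for large $x$, then the abscissa of convergence of $\int_2^\infty g(x)x^{-s-1}dx$, when finite, is a singularity of this integral.

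*Proof of Theorem 3.1.* Clearly (c) implies (a).

Assume (b), and take $K$ and $p_0$ from Lemma 2.2. Choose $\varepsilon$ so small that the $\varepsilon$-neighborhood of the path lies in $K$. Choose it also so that each $W_\omega$, $\omega\in\mathcal O$, contains a ball of radius $\varepsilon$ centered on the path. Apply Theorem 2.3 with $p(z,y)=p_0(y)$. By property 1, $F(x)\in K$ for all large $x$. By properties 1 and 2, every member of $\mathcal O$ holds for arbitrarily large $x$. This proves (c).

Assume (a). By (1.1), $E$ is continuous, and for large $x$ only members of $\mathcal O$ hold for $E(x)$. The orderings that hold at one such $x$ lie in a single component of $\mathcal O$. Since the wedges are closed, this component is a locally constant function of $x$. Hence $\mathcal O$ is connected.

Suppose that $\ell\ne0$ is non-negative on every wedge of $\mathcal O$. The function $E-\ell$ is similar to $E$. So for large $x$,
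$$g(x):=\ell\cdot E(x)\ge\ell\cdot\ell>0. \tag{3.1}$$
Write $g(x)=\sum c_\rho f(\rho)$, where $\rho$ runs over the distinct elements of $\mathcal B$ and their conjugates. Then $\sum|c_\rho/\rho|<\infty$. Let $\mathcal M(s)=\int_2^\infty g(x)x^{-s-1}dx$. Since
$$f(\rho)=\frac{2^\rho}{\rho\log2}+\int_2^x\frac{t^{\rho-1}}{\log t}\,dt,$$
we have, for $\Re s>1$,
$$\frac d{ds}\big(s\mathcal M(s)\big)=-s\,2^{-s}\sum_\rho\frac{c_\rho2^\rho}{\rho(s-\rho)}.$$
The right side is meromorphic and has no poles in some horizontal strip about the real axis. Thus $\mathcal M$ continues analytically along the positive real axis. By Landau's theorem, the integral converges for $\Re s>0$. Hence every $c_\rho$ vanishes, contradicting (3.1). So $\mathcal O$ is balanced. ∎

*Proof of Corollary 3.2.* Each set in question contains an ordering and its reverse, so it is balanced. We check that it is connected.

In part 1, the graph of all orderings is finite, connected and vertex-transitive, so it has no cut vertex. In part 2, move the player to the last place, or to the first, and then permute the others. In part 3, the player can move among $r-2\ge2$ interior positions, and so can step aside for any exchange of two others. In part 4, the orderings with a given leader form a connected set, and $(a,b,\dots)$ is adjacent to $(b,a,\dots)$. ∎

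*Proof of Theorem 3.3.* At each prime, at most one score increases, by 1. An ordering that holds at the midpoint of this jump holds both before and after it. So the set is connected.

If it is not balanced, there is a nonzero $\ell\in H$, supported on $D$, with $g(x)=\sum_a\ell(a)\pi_{q,a}(x)\ge0$ for large $x$. Put $\ell(n)=0$ when $(n,q)>1$. Define $\mathcal M$ as above, so that $s\mathcal M(s)=\sum_p\ell(p)p^{-s}$. Then
$$\frac d{ds}\big(s\mathcal M(s)\big)=\Phi(s)+\sum_p\frac{\ell(p^2)\log p}{p^{2s}}+(\text{a function holomorphic for }\Re s>\tfrac13),$$
where $\Phi(s)=-\sum\ell(n)\Lambda(n)n^{-s}$ is a linear combination of the functions $L'/L(s,\chi)$, $\chi\in C_q$.

All members of $D$ have the same number of square roots, so $\sum_a\ell(a^2)=0$. The sum over $p$ is therefore regular on $\Re s\ge\frac12$. The function $\Phi$ is regular at all real $s\ge\frac12$. By Landau's theorem, $\Phi$ has no poles with $\Re s\ge\frac12$. The non-trivial zeros of each $L(s,\chi)$ are symmetric under $\rho\mapsto1-\overline\rho$, so $\Phi$ has no poles in the critical strip.

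Thus all terms from non-trivial zeros cancel in the explicit formula [Da, Ch. 19] for $\sum_{n\le x}\ell(n)\Lambda(n)$. The remaining terms are continuous at every prime not dividing $q$. But the sum jumps at each prime with $\ell(p)\ne0$, which is a contradiction. ∎

Corollary 3.4 follows at once from Theorems 3.1 and 3.3.

## 4. The densities of orderings

**Theorem 4.1.** *Let $\mathcal O$ be connected and balanced, and let $\delta_\omega\ge0$, $\omega\in\mathcal O$, have sum 1. Let $\xi(T)\to\infty$. There is an admissible system with $N_{\mathcal B}(T)=O(\xi(T)\log T)$ that forces $\mathcal O$ and has the following property. For every $F$ similar to $E$ and every $\omega\in\mathcal O$, the set of $x$ at which $\omega$ holds for $F(x)$ has natural density $\delta_\omega$.*

The case $r=2$ with densities 0 and 1 gives the conclusion of [FKL], where the zeros have unbounded multiplicities and number $O((\log T)^{5/4})$.

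*Proof.* Take $K$ and $p_0$ from Lemma 2.2. Choose disjoint closed intervals $I_\omega$ of positive length, and $\eta>0$, so that the following hold. The $\eta$-neighborhood of the whole path lies in $K$, and the $\eta$-neighborhood of $p_0(I_\omega)$ lies in the interior of $W_\omega$.

Let $b_\omega$ be a continuous probability density supported on $I_\omega$, and put
$$d_z(t)=e^{-z}+(1-e^{-z})\sum_\omega\delta_\omega b_\omega(t),\qquad G_z(t)=\int_0^td_z .$$
Each $G_z$ is a homeomorphism of $[0,1]$. Define $p$ by
$$p(z,G_z(t))=p_0(t)/d_z(t).$$
Then $p$ is continuous, and $\int_0^1p(z,y)\,dy=\int_0^1p_0=0$.

The functions $d_z$ have a common upper bound $B$. Apply Theorem 2.3 with $\varepsilon=\eta/B$. Since $K$ and the wedges are cones, property 1 shows that $F(e^u)\in K$ for large $u$. It also shows that $\omega$ holds strictly whenever $u$ is large and $y(u)\in G_{z(u)}(I_\omega)$. By property 2, the system forces $\mathcal O$.

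As $z\to\infty$, the interval $G_z(I_\omega)$ tends to an interval of length $\delta_\omega$. By property 3, $\omega$ holds strictly on a set of lower density at least $\delta_\omega$. These sets are disjoint and $\sum\delta_\omega=1$, so each density exists and equals $\delta_\omega$. ∎

## 5. Zeros on the critical line

In this section we assume GRH for the characters in $C_q$. Let $\Gamma(\chi)$ be the multiset of positive ordinates of the zeros of $L(s,\chi)$. All spans are over $\mathbb Q$.

**Theorem 5.1.** *Suppose that, after discarding from each $\Gamma(\chi)$ a part with $\sum1/\gamma<\infty$, the sum of the spans of the sets $\Gamma(\chi)$, $\chi\in C_q$, is direct. Then every strict ordering of the $\phi(q)$ functions $\pi_{q,a}(x)$ holds on a set of positive lower density.*

The hypothesis allows all the ordinates of each $L$-function to be rational multiples of a single number. For two players a much weaker condition suffices. Let $N^*(T,\chi)$ count the $\gamma\le T$ in $\Gamma(\chi)$ that lie outside the span of the sets $\Gamma(\psi)$, $\psi\in C_q\setminus\{\chi\}$.

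**Theorem 5.2.** *Suppose that, for some $\chi$ with $\chi(a)\ne\chi(b)$, both $N^*(T,\chi)/T$ and $N^*(T,\overline\chi)/T$ are unbounded. Then $\pi_{q,a}(x)-\pi_{q,b}(x)$ changes sign infinitely often.*

The total number of ordinates up to $T$ has order $T\log T$, so Theorem 5.2 needs only a vanishing proportion of them.

Both proofs use the singularity of the explicit formula at $x=1$, exploited by Littlewood [Li] and Kaczorowski [Kac]. In the first proof we place each $L$-function at its own distance from that singularity. The second uses Fejér averaging, as in Ingham [In].

Put
$$Z_\chi^T(u)=\sum_{\gamma\in\Gamma(\chi),\ \gamma\le T}\frac{e^{i\gamma u}}{\frac12+i\gamma}.$$
There are $O(\log T)$ ordinates in $[T,T+1]$. So, uniformly for real $w$ and $T'>T\ge2$,
$$\int_w^{w+1}|Z_\chi^{T'}-Z_\chi^T|^2\ll\sum_{\gamma,\gamma'>T}\frac1{\gamma\gamma'(1+|\gamma-\gamma'|)}\ll\frac{\log^3T}T. \tag{5.1}$$
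Let $Z_\chi$ be the resulting limit. The explicit formula [RS, §2] gives, for almost all $u\ge1$,
$$\mathcal E(u):=ue^{-u/2}\,\Pi(e^u)=-2\Re\sum_{\chi\in C_q}\overline\chi\,Z_\chi(u)+O(1). \tag{5.2}$$
The error term includes the prime squares and any zeros at $\frac12$.

Let $2\pi\kappa_\chi$ be the conductor of $\chi$. By [MV, Corollary 14.7], the number of $\gamma\le t$ in $\Gamma(\chi)$ is
$$\frac1{2\pi}\int_1^t\log(\kappa_\chi v)\,dv+\Delta_\chi(t),\qquad\Delta_\chi(t)\ll\log2t\quad(t\ge1).$$
Replacing $\frac12+i\gamma$ by $i\gamma$ in $Z^T_\chi$ costs $O(1)$. Partial summation then gives, for $T\ge1$,
$$Z_\chi^T(u)=\frac1{2\pi i}\int_1^T\log(\kappa_\chi t)\,e^{itu}\,\frac{dt}t-u\int_1^T\Delta_\chi(t)\,e^{itu}\,\frac{dt}t+O(1). \tag{5.3}$$

**Lemma 5.3.** *There are real constants $k_\chi=k_{\overline\chi}$ with the following property. For every $\lambda\ge2$ and either choice of sign, $Z_\chi$ has a Lebesgue point $u$ with*
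$$Z_\chi(u)=\pm\frac\lambda4-\frac i{4\pi}(\lambda^2+k_\chi\lambda)+O(1). \tag{5.4}$$

*Proof.* Let $T\to\infty$ in (5.3). For $u=\pm e^{-\lambda}$, substitute $t=e^\lambda v$ in the first integral. With $\gamma_0$ denoting Euler's constant,
$$\int_{e^{-\lambda}}^\infty e^{\pm iv}\frac{dv}v=\lambda-\gamma_0\pm\frac{\pi i}2+O(e^{-\lambda}),\qquad\int_{e^{-\lambda}}^\infty e^{\pm iv}\log v\,\frac{dv}v=-\frac{\lambda^2}2+O(1).$$
So the first term of (5.3) tends to the right side of (5.4), with $k_\chi=2(\log\kappa_\chi-\gamma_0)$. The same formula holds throughout the interval
$$J=\pm[e^{-\lambda},(1+1/\lambda)e^{-\lambda}],$$
on which $\log(1/|u|)=\lambda+O(1/\lambda)$.

By Plancherel's theorem, the second integral in (5.3) converges in $L^2(\mathbb R)$. So the second term has mean square $O(\lambda e^{-\lambda})$ on $J$. Hence (5.4) holds on a subset of $J$ of positive measure. ∎

*Proof of Theorem 5.1.* Choose $v\in H$ with distinct entries in the desired order. Write $v=-\sum z_\chi\overline\chi$, where $z_{\overline\chi}=\overline{z_\chi}$. After a small perturbation, we may assume that every $\Re z_\chi\ne0$.

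Let $R$ be large. We claim that there are Lebesgue points $u_\chi$ with
$$Z_\chi(u_\chi)+\overline{Z_{\overline\chi}(u_{\overline\chi})}=Rz_\chi+O(1)\qquad(\chi\in C_q). \tag{5.5}$$
Use Lemma 5.3 with the sign of $\Re z_\chi$. For real $\chi$, take $\lambda=2R|z_\chi|$. For a pair $\chi\ne\overline\chi$, take the respective parameters $\lambda,\lambda'$ with
$$\lambda+\lambda'=4R|\Re z_\chi|,\qquad(\lambda-\lambda')(\lambda+\lambda'+k_\chi)=-4\pi R\,\Im z_\chi .$$
The difference $\lambda-\lambda'$ stays bounded as $R\to\infty$, so both parameters exceed 2. This proves (5.5), and hence
$$-2\Re\sum_\chi\overline\chi\,Z_\chi(u_\chi)=Rv+O(1).$$

Choose $0<\eta\le1$ so that $|Z_\chi(u_\chi+t)-Z_\chi(u_\chi)|$ has mean at most 1 over $0\le t\le\eta$, for each $\chi$. By (5.1), choose $T$ so that $|Z_\chi-Z_\chi^T|$ has mean at most 1 over every interval of length $\eta$.

By hypothesis, any integer relation among the retained ordinates splits into relations within the separate sets $\Gamma(\chi)$. So the phases $e^{i\gamma u_\chi}$, $\gamma\in\Gamma(\chi)$, respect all such relations. By Kronecker's theorem, there is a set of $w$ with bounded gaps for which $e^{i\gamma w}$ is as close as we please to $e^{i\gamma u_\chi}$, simultaneously for all $\chi$ and all retained $\gamma\le T$ in $\Gamma(\chi)$.

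The discarded ordinates contribute a bounded amount. So for these $w\ge1$, (5.2) gives
$$\frac1\eta\int_0^\eta|\mathcal E(w+t)-Rv|\,dt\le C,$$
with $C$ independent of $R$. For large $R$, the desired strict ordering therefore holds on at least half of each interval $[w,w+\eta]$. Since the gaps between the $w$ are bounded, the corresponding set of $x=e^u$ has positive lower density. ∎

*Proof of Theorem 5.2.* If $a$ or $b$ is 1, the result holds under GRH alone [Kac]. So let $a,b\ne1$. By symmetry, it suffices to rule out $\pi_{q,a}(x)\ge\pi_{q,b}(x)$ for all large $x$.

Put $c_\psi=\overline\psi(b)-\overline\psi(a)$. Then $\sum_{\psi\in C_q}c_\psi=0$. Replacing $\chi$ by $\overline\chi$ if necessary, assume that $\Im c_\chi\ge0$.

By (5.2), the function $2\Re\sum c_\psi Z_\psi(u)$ is at least $-C$ for almost all large $u$. Its convolution with the Fejér kernel is
$$X_T(u)=2\Re\sum_\psi c_\psi\sum_{\gamma\in\Gamma(\psi),\ \gamma\le T}\Big(1-\frac\gamma T\Big)\frac{e^{i\gamma u}}{\frac12+i\gamma}.$$
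By (5.1), $\liminf_{u\to\infty}X_T(u)\ge-C$. Since $X_T$ is almost periodic, $X_T\ge-C$ everywhere.

Let $V$ be the span of the sets $\Gamma(\psi)$ with $\psi\ne\chi$, and let $X_T^V$ be the part of $X_T$ with $\gamma\in V$. Choose a basis of the group generated by the frequencies of $X_T$ that extends a basis of its intersection with $V$. By Kronecker's theorem, $X_T$ becomes a function on a torus that is everywhere at least $-C$. Averaging over the remaining coordinates gives $X_T^V\ge-C$.

Now take $u=\pm1/T$, with the sign chosen so that $u\,\Re c_\chi\ge0$. For $1\le t\le T$, (5.3) and $\sum c_\psi=0$ give
$$\sum_\psi c_\psi Z_\psi^t(u)=\frac1{2\pi i}\Big(\sum_\psi c_\psi\log\kappa_\psi\Big)\int_1^te^{ivu}\frac{dv}v+O(1).$$
The sum in parentheses is real, so the real part of the right side is $O(1)$. Averaging over $t\le T$ gives $X_T(u)=O(1)$. Hence $X_T(u)-X_T^V(u)$ is bounded above. That is, for some $C'$ independent of $T$,
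$$\sum_{\substack{\gamma\in\Gamma(\chi)\setminus V\\ \gamma\le T}}\Big(1-\frac\gamma T\Big)\frac{|\Re c_\chi|\sin(\gamma/T)+\Im c_\chi\cos(\gamma/T)}\gamma\le C' .$$
Every term is non-negative, and those with $\gamma\le T/2$ are at least $|c_\chi|/(4T)$. So $N^*(T/2,\chi)/T$ is bounded, contrary to the hypothesis. ∎
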